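\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[a4paper,vmargin={2cm,2cm},hmargin={2.25cm,2.25cm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathds{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The total variation threshold for the positions of uniform parking functions on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many positions of a uniform $G$-parking function, or equivalently how many heights of the stationary Abelian sandpile on $G$, must be sampled to tell them apart from independent uniform variables. For every regular graph, and more generally for every graph with comparable degrees, the answer is of order $1/\delta(G)$, where $\delta(G)$ is the mean logarithm of the degrees minus the spanning tree entropy per vertex. The bounds hold for all sample sizes. On the complete graph they give the threshold $n/\log n$ recently found by Kortchemski for classical parking functions. For hypercubes, and for good expanders of moderate degree, we also compute the limit of the distance in the critical window, which is Poissonian instead of Gaussian. The proofs rest on a comparison with the uniform spanning tree.
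\end{abstract}

\section{Introduction}

Let $G$ be a finite connected graph without loops, with edge set $E$ and vertex set $V\cup\{s\}$, where $|V|=n$ and $s$ is called the \textit{sink}. Write $d_v$ for the degree of $v$, $e(v,S)$ for the number of edges between $v$ and a set $S$, and $S^c$ for the complement of $S$ in $V\cup\{s\}$. A \textit{$G$-parking function} is a map $\pi:V\to\NN=\{0,1,\dots\}$ such that every nonempty $S\subset V$ contains a vertex $v$ with $\pi(v)<e(v,S^c)$. These objects were introduced by Postnikov and Shapiro \cite{PS}, and their number is the number $\tau(G)$ of spanning trees of $G$. When $G$ is the complete graph $K_{n+1}$, adding $1$ to every value gives the classical parking functions of Konheim and Weiss \cite{KW}. For any $G$, the vectors $(d_v-1-\pi(v))_{v\in V}$ are the recurrent configurations of the Abelian sandpile, whose stationary law is uniform \cite{Dhar,MD}.

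Let $\pi$ be a uniform $G$-parking function and let $(U(v))_{v\in V}$ be independent, with $U(v)$ uniform on $\{0,\dots,d_v-1\}$. Then $\pi$ is distributed as $U$ conditioned on an event of probability $e^{-n\delta(G)}$, where
\[
\delta(G):=\frac1n\sum_{v\in V}\log d_v-\frac1n\log\tau(G).
\]
We want to know how many positions must be seen before this conditioning is felt. Denote by $\pi_A$ the restriction of $\pi$ to $A$ and set, for $1\le k\le n$,
\begin{equation}\label{def}
d_{TV}(k,G):=\binom nk^{-1}\sum_{A\subset V,\,|A|=k}\ \frac12\sum_{\eta\in\NN^A}\big|\PP(\pi_A=\eta)-\PP(U_A=\eta)\big|.
\end{equation}
This is the total variation distance between $(A,\pi_A)$ and $(A,U_A)$, where $A$ is an independent uniform subset of size $k$. Let $\KL(k,G)$ be the relative entropy of the first pair with respect to the second.

On the complete graph all the sets $A$ play the same role, and (\ref{def}) is the distance for the first $k$ positions of a classical parking function. Diaconis and Hicks \cite{DH} raised the problem, as part of their study of the equivalence of ensembles, and treated $k=1$. Bellin \cite{Bel} proved the bound $O(k/\sqrt n)$ and asked for the threshold. Kortchemski \cite{Kor} has recently shown that it is $n/\log n$, and that the distance tends to $2\Phi(\sqrt{\lambda/\pi})-1$ when $k\sim\lambda n/\log n$, where $\Phi$ is the normal distribution function. His proof uses exchangeability, an explicit formula for one position and the Lorentzian property of a generating polynomial. On a general graph the positions are not exchangeable and there is no such formula. The closest result we know for other graphs is that of J\'arai and Sun \cite{JS}, who found the asymptotic law of one sandpile height on the cubic lattice of large dimension.

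Say that $G$ is \textit{$(d,K)$-regular} if it has no multiple edge inside $V$ and every $v\in V$ has at least $d$ neighbours in $V$ and degree at most $Kd$. Nothing is assumed about the degree of the sink, the expansion or the symmetries of $G$. A simple $d$-regular graph with $d\ge2$ is $(d-1,2)$-regular, and a box of $\mathbb Z^D$ with wired boundary is $(D,2)$-regular. Our main result locates the threshold for all these graphs.

\begin{thm}\label{main}
For every $K\ge1$ there is $c>0$ such that, for all $d\ge1$, all $(d,K)$-regular graphs $G$ and all $1\le k\le n$,
\begin{equation}\label{goal}
1-e^{-ck\delta(G)}\ \le\ d_{TV}(k,G)\ \le\ \sqrt{1-e^{-k\delta(G)}}
\qquad\text{and}\qquad ck\delta(G)\le\KL(k,G)\le k\delta(G).
\end{equation}
In particular, along any sequence of such graphs with $K$ fixed, $d_{TV}(k,G)\to0$ if and only if $k\delta(G)\to0$, and $d_{TV}(k,G)\to1$ if and only if $k\delta(G)\to\infty$.
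\end{thm}

\begin{rem}
The upper bounds follow from a standard entropy argument and hold for every graph. The content of the theorem is in the lower bounds. For $k=1$ they say that a fixed proportion of the entropy lost in the conditioning is already visible in the one-site marginals. Some hypothesis on the degrees is needed: for a star whose sink is a leaf, $\delta(G)=(\log n)/n$ but $d_{TV}(k,G)\le k/n$.
\end{rem}

Since $\delta(K_{n+1})\sim(\log n)/n$, Theorem \ref{main} contains the threshold of \cite{Kor}. For other graphs it reduces the problem to an estimate on the number of spanning trees. The following consequences are proved in the last section.

\begin{cor}\label{cor}
\begin{enumerate}[(i)]
\item For $(d,K)$-regular graphs with $K$ fixed and $d\to\infty$, we have $d_{TV}(k,G)\to0$ if $k=o(d/\log d)$ and $d_{TV}(k,G)\to1$ if $k/d\to\infty$.
\item For simple $d$-regular graphs whose transition matrices have their second largest eigenvalue bounded away from $1$, the threshold $1/\delta(G)$ is of order $\min(d,n/\log n)$.
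\end{enumerate}
\end{cor}

A simple $d$-regular graph always satisfies $\delta(G)\ge(1-1/n)/(2d)$. When this is asymptotically an equality, we can describe the critical window. Set $f_j:=e^{-1}\sum_{i=0}^j1/i!$ and let $\rho$ be the probability measure on $\{0,\dots,d-1\}$ for which $\rho(d-1-j)$ is proportional to $f_j$.

\begin{thm}\label{profile}
Consider simple connected $d$-regular graphs with $d\to\infty$ and $d\,\delta(G)\to1/2$. Suppose that $k/d\to\lambda\in[0,\infty)$. Then the total variation distance between $\pi_A$ and $k$ independent variables of law $\rho$, averaged over the sets $A$ of size $k$, tends to $0$. Moreover
\[
d_{TV}(k,G)\longrightarrow\EE\bigg[\Big(1-e^{\lambda}\prod_{j\ge0}f_j^{\,\xi_j}\Big)_+\bigg],
\]
where $\xi_0,\xi_1,\dots$ are independent Poisson variables of mean $\lambda$.
\end{thm}

\begin{rem}
We check in the last section that the hypothesis holds for hypercubes, and for $d$-regular graphs with $d=o(n/\log n)$ whose transition matrices have second largest eigenvalue tending to $0$. The law $\rho$ matches the one-site asymptotics of \cite{JS}. We do not identify the limit in the critical window for a general graph. It would be interesting to find it for expanders of degree of order $n/\log n$, where it should interpolate between Theorem \ref{profile} and the Gaussian limit of \cite{Kor}.
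\end{rem}

The idea behind Theorem \ref{main} is that $\pi(v)$ avoids its largest values when many neighbours of $v$ are descendants of $v$ in the uniform spanning tree. We show that every eigenvalue of the random walk close to $1$ forces this to happen on a whole range of scales, and these eigenvalues are also the ones that make $\delta(G)$ large.

Section \ref{sec bij} expresses the law of $\pi_A$ in terms of rooted forests. Theorem \ref{main} is proved in section \ref{sec threshold} and Theorem \ref{profile} in section \ref{sec window}. The examples are treated in section \ref{sec examples}.

\medskip
\textbf{Throughout, $c$ and $C$ are positive constants which depend only on $K$ and can change between occurrences. We write $\delta$ for $\delta(G)$.}

\section{Bijection between parking functions and rooted forests}\label{sec bij}

In this section $G$ is arbitrary. For $A\subset V$, an \textit{$A$-forest} is a spanning forest of $G$ in which each component contains exactly one vertex of $A\cup\{s\}$, its root. Given such a forest $F$ and $S\subset A$, let $B_F(S)$ be the set of vertices whose root lies in $S$. We say that $F$ \textit{accepts} $\eta\in\NN^A$ if every nonempty $S\subset A$ contains a vertex $a$ with $\eta(a)<e(a,B_F(S)^c)$.

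The next result is a variant of the burning bijection \cite{MD,CP}. Delaying the burning of a given set of vertices is an idea of Priezzhev \cite{Pri} and of J\'arai and Werning \cite{JW}. On the complete graph it is related to the shuffle decompositions of \cite{DH,Yin}.

\begin{prop}\label{bij}
For all $A\subset V$ and $\eta\in\NN^A$, the $G$-parking functions whose restriction to $A$ is $\eta$ are in bijection with the $A$-forests which accept $\eta$.
\end{prop}

\begin{proof}
Order the edges and the elements of $A$. Start with only $s$ burnt and repeat the following step.
\begin{enumerate}[(a)]
\item If some untested edge joins a burnt vertex to an unburnt vertex $v\in V\setminus A$, test the first such edge. The answer to the test is yes or no, and $v$ burns if it is yes.
\item Otherwise, burn the first unburnt $a\in A$ which has more than $\eta(a)$ edges to burnt vertices. If there is none, stop.
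\end{enumerate}
Call a sequence of answers \textit{complete} if the procedure stops with every vertex burnt. We show that both sets in the statement are in bijection with the complete sequences.

A map $\pi:V\to\NN$ extending $\eta$ provides answers by saying yes exactly at the $(\pi(v)+1)$-th test at $v$. A complete sequence comes from a unique $\pi$, since $\pi(v)$ must be the number of negative answers at $v$. If the procedure stops with a nonempty unburnt set $S$, then $\pi(v)\ge e(v,S^c)$ on $S$, so $\pi$ is not a parking function. If everything burns, then the first vertex $v$ to burn in any nonempty $S\subset V$ satisfies $\pi(v)<e(v,S^c)$, so $\pi$ is a parking function.

An $A$-forest $F$ provides answers by saying yes exactly when the tested edge is the first one on the path from $v$ to its root. A complete sequence comes from a unique $F$, formed by the edges which received a yes. Whenever rule (b) is used, a vertex of $V\setminus A$ is burnt if and only if its parent is, so the burnt set is a union of components of $F$. If the procedure stops with a nonempty set $S$ of unburnt roots, then $\eta(a)\ge e(a,B_F(S)^c)$ on $S$, so $F$ does not accept $\eta$. If everything burns, then the first root $a$ to burn in any nonempty $S\subset A$ satisfies $\eta(a)<e(a,B_F(S)^c)$, so $F$ accepts $\eta$.
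\end{proof}

Let $T$ be a uniform spanning tree of $G$, rooted at $s$. For $v\in V$, let $\gamma_v$ be the path from $v$ to $s$ in $T$, let $D_v$ be the subtree formed by $v$ and its descendants, and set
\[
N_v:=e(v,D_v).
\]
Item (i) below is essentially Priezzhev's formula \cite{Pri}. Item (ii) will take the place of the Lorentzian inequality used in \cite{Kor}.

\begin{cor}\label{tree}
\begin{enumerate}[(i)]
\item The variable $\pi(v)$ has the law of a uniform element of $\{0,\dots,d_v-N_v-1\}$.
\item For all $A\subset V$ and $\eta\in\NN^A$,
\[
\PP(\pi_A=\eta)\le\PP\big(N_a\le d_a-1-\eta(a)\text{ for all }a\in A\big)\prod_{a\in A}\frac1{\eta(a)+1}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
A $\{v\}$-forest $F$ extends to $e(v,B_F(\{v\})^c)$ spanning trees, and this number equals $d_v-N_v$ in each of them. It accepts $\eta$ exactly when $\eta$ is smaller than this number. This gives (i).

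For (ii), let $F$ accept $\eta$. Applying the definition repeatedly, we can list $A$ as $a_1,\dots,a_k$ in such a way that $a_i$ has at least $\eta(a_i)+1$ edges to the complement of $B_i:=B_F(\{a_i,\dots,a_k\})$. Add one of these edges to $F$ for each $i$. We get a spanning tree in which the descendants of $a_i$ lie in $B_i$, so that $N_{a_i}\le d_{a_i}-1-\eta(a_i)$. There are at least $\prod_a(\eta(a)+1)$ choices. The tree determines $F$ and the added edges, which are those joining the vertices of $A$ to their parents. We conclude by Proposition \ref{bij}.
\end{proof}

We will also need a consequence of Wilson's cycle popping algorithm \cite{Wil}. Let $\sigma(x)$, for $x\in V$, be the other endpoint of a uniform edge at $x$, independently for different $x$. The algorithm builds a uniform $A$-forest from the arrows $x\to\sigma(x)$, $x\in V\setminus A$, by resampling the arrows of cycles until no cycle remains. An arrow which leads to a root is never resampled. Hence:
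\begin{equation}\label{wilson}
\text{every path of arrows of $\sigma$, stopped at its first vertex in $A\cup\{s\}$, is a path of the forest.}
\end{equation}

\section{Threshold for the total variation distance}\label{sec threshold}

In this section $G$ is $(d,K)$-regular. We begin with the upper bounds, by an argument in the spirit of Csisz\'ar \cite{Csi}. Han's inequality \cite{Han} states that if $\mu$ is a law on a product of $b$ finite sets and $\nu$ is a product law, then
\begin{equation}\label{han}
\binom bk^{-1}\sum_{|A|=k}\KL(\mu_A\,\|\,\nu_A)\le\frac kb\,\KL(\mu\,\|\,\nu).
\end{equation}
The relative entropy of $\pi$ with respect to $U$ is $n\delta$, so $\KL(k,G)\le k\delta$. The upper bound on $d_{TV}(k,G)$ follows from the inequality $d_{TV}\le\sqrt{1-e^{-\KL}}$ of \cite{BH}.

For the lower bounds, let $\mathcal A:=\sum_z\sqrt{\mu(z)\nu(z)}$, where $\mu$ and $\nu$ are now the laws of $(A,\pi_A)$ and $(A,U_A)$. We have $1-d_{TV}(k,G)\le\mathcal A$ and, by Jensen's inequality, $\KL(k,G)\ge-2\log\mathcal A$. So it is enough to prove that
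\begin{equation}\label{aff}
\log\mathcal A\le-ck\delta.
\end{equation}

\subsection{Reduction to the descendants of a vertex}

We first bound $\mathcal A$ using only the tails of truncated versions of the variables $N_v$. As in \cite{Kor}, we do this with a test function in product form. An \textit{exchange} in a spanning tree removes one edge and adds another so as to obtain a spanning tree.

\begin{lemme}\label{test}
Let $M$ be an integer with $1\le M\le\max(1,d/2)$. Let $(\widetilde N_v)_{v\in V}$ be integer-valued functions of $T$ with $0\le\widetilde N_v\le N_v\wedge M$, such that an exchange modifies at most $8M$ of them. Set
\[
\Sigma:=\sum_{v\in V}\sum_{j\ge0}\PP(\widetilde N_v>j)^2.
\]
Then for all $0<\alpha\le1/2$,
\[
2\log\mathcal A\le-k\left(\frac{\alpha\Sigma}{2Kdn}-C\,\frac{\alpha M(M-1)+\alpha^2M^4}{d^2}\right).
\]
\end{lemme}

\begin{proof}
Write $q_v(j):=\PP(\widetilde N_v>j)$, which vanishes for $j\ge M$. Set $\phi_v(i):=\alpha q_v(d_v-1-i)$ and $H(A,\eta):=\prod_{v\in A}(1+\phi_v(\eta(v)))$. By the Cauchy--Schwarz inequality,
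\[
\mathcal A^2\le\EE[H(A,\pi_A)]\,\EE[1/H(A,U_A)].
\]
We use twice Maclaurin's inequality: for nonnegative numbers $x_v$, the average of $\prod_{v\in A}x_v$ over the sets of size $k$ is at most $(\frac1n\sum_vx_v)^k$. Since $1/(1+x)\le1-x+x^2$ for $x\ge0$, it gives first
\begin{equation}\label{null}
\log\EE[1/H(A,U_A)]\le-\frac kn\sum_v\frac1{d_v}\sum_j\big(\alpha q_v(j)-\alpha^2q_v(j)^2\big).
\end{equation}
Next define the nonincreasing function $\Psi_v(N):=\sum_{N\le j<M}\alpha q_v(j)/(d_v-j)$. Corollary \ref{tree} (ii) shows that for every $S\subset V$,
\[
\EE\prod_{v\in S}\phi_v(\pi(v))\le\EE\prod_{v\in S}\Psi_v(N_v)\le\EE\prod_{v\in S}\Psi_v(\widetilde N_v).
\]
Summing over $S\subset A$ and averaging over $A$, we get $\EE[H(A,\pi_A)]\le\EE[e^{kY/n}]$ with $Y:=\sum_v\Psi_v(\widetilde N_v)$.

Pemantle and Peres \cite[Theorem 3.1]{PP} proved that a function $g$ of the edge set of $T$ which is $1$-Lipschitz for the Hamming distance satisfies $\PP(g-\EE g\ge x)\le e^{-x^2/(8n)}$. Applied to $\pm g$, this implies $\EE e^{t(g-\EE g)}\le e^{Cnt^2}$ for all $t$. Here $0\le\Psi_v\le2\alpha M/d$, so an exchange changes $Y$ by at most $16\alpha M^2/d$. Two spanning trees at Hamming distance $2\ell$ are connected by $\ell$ exchanges, so $Y$ is $(8\alpha M^2/d)$-Lipschitz. As $k\le n$,
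\[
\log\EE[H(A,\pi_A)]\le\frac kn\EE Y+Ck\frac{\alpha^2M^4}{d^2}.
\]
Finally $1/(d_v-j)\le1/d_v+2j/d^2$ for $j<M$, so
\[
\EE Y\le\sum_v\frac\alpha{d_v}\sum_jq_v(j)(1-q_v(j))+n\frac{\alpha M(M-1)}{d^2}.
\]
When we add (\ref{null}), the terms which are linear in $q_v(j)$ cancel. The quadratic terms have coefficient $-(\alpha-\alpha^2)/d_v\le-\alpha/(2Kd)$, which proves the lemma.
\end{proof}

It remains to find a truncation for which $\Sigma\ge c\,dn\delta$. This occupies the next three subsections.

\subsection{Comparison with a branching random walk}

Consider the following branching random walk on $V$. It starts with one particle at $v$. Independently for each neighbour $y\in V$ of its position, every particle has a Poisson number of children at $y$, with mean $1/d_y$. Let $Z_v$ be the total number of particles and $X_v$ the number of particles located at neighbours of $v$.

Let $t$ be a subtree of $G$ with vertex set $W\subset V$, and let $v\in W$. The probability that the particles occupy distinct sites and that their genealogy draws $t$ is $d_v\,\omega(t)$, where
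\begin{equation}\label{omega}
\omega(t):=\prod_{u\in W}\frac1{d_u}\ \exp\Big(-\sum_{y\in V}\frac{e(y,W)}{d_y}\Big).
\end{equation}
Note that $\omega(t)$ does not depend on the root $v$. Moreover, for all $M\ge1$,
\begin{equation}\label{collision}
\P P(Z_v\le M\text{ and two particles share a site})\le CM^2/d.
\end{equation}
Indeed, reveal the offspring of one particle at a time, as long as at most $M$ particles are known. There are at most $M$ steps. At each of them a child lands on an occupied site with probability at most $M/d$, and two children land on the same site with probability at most $K/d$.

The local limit of uniform spanning trees of regular graphs of large degree was found by Nachmias and Peres \cite{NP}. We need a quantitative statement of this kind, valid for trees whose size is a power of $d$.

\begin{prop}\label{compare}
Let $1\le M\le d/2$ be an integer, $\widetilde N_v:=N_v\one_{|D_v|\le M}$ and $\widetilde X_v:=X_v\one_{Z_v\le M}$. Then
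\[
\sum_v\sum_{j\ge0}\PP(\widetilde N_v>j)^2\ge\sum_v\sum_{j\ge0}\PP(\widetilde X_v>j)^2-CnM^3\Big(\sqrt\delta+\frac1d\Big).
\]
\end{prop}

Let $W_v$ be the tree formed by the vertices from which the arrows of $\sigma$ lead to $v$, the arrow of $v$ being ignored. We deduce the proposition from the next lemma, which is proved just after.

\begin{lemme}\label{fringe}
For each $v$, the trees $D_v$ and $W_v$ can be coupled so that
\[
\sum_v\PP(|W_v|\le M,\ D_v\ne W_v)\le CnM^2\sqrt\delta.
\]
\end{lemme}

\begin{proof}[Proof of Proposition \ref{compare}]
Let $t$ have vertex set $W\ni v$ with $|W|\le M$. The numbers $x_y:=e(y,W)/d_y$ satisfy $x_y\le M/d\le1/2$ and $\sum_{y\in V}x_y\le KM$. Since $1-x\ge e^{-x-x^2}$ on $[0,1/2]$,
\[
\PP(W_v=t)=\prod_{u\in W\setminus\{v\}}\frac1{d_u}\prod_{y\in V\setminus W}(1-x_y)\ge\Big(1-\frac{KM^2}d\Big)d_v\,\omega(t).
\]
With (\ref{collision}), this gives $\PP(\widetilde N_v>j)\ge\PP(\widetilde X_v>j)-\varepsilon_v$, where $\varepsilon_v:=CM^2/d+\PP(|W_v|\le M,D_v\ne W_v)$. The squares therefore satisfy the same inequality with $2\varepsilon_v$ in place of $\varepsilon_v$. We sum over $j<M$ and over $v$, and apply Lemma \ref{fringe}.
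\end{proof}

\begin{proof}[Proof of Lemma \ref{fringe}]
Set $\mathcal N:=\sum_v\EE N_v$. Corollary \ref{tree} (i) gives $\EE N_v=2(\EE U(v)-\EE\pi(v))$, which is at most $2Kd$ times the total variation distance between $\pi(v)$ and $U(v)$. By Pinsker's inequality, concavity and $\KL(1,G)\le\delta$, we get $\mathcal N\le Kdn\sqrt{2\delta}$. So it suffices to bound the sum in the statement by $2M^2\mathcal N/d$. Counting the edges between a vertex and one of its ancestors from the other end, we also have
\begin{equation}\label{anc}
\mathcal N=\sum_{x\in V}\EE\,e(x,\gamma_x\cap V).
\end{equation}

Given $\gamma_v$, the rest of $T$ is a uniform forest rooted at the vertices of $\gamma_v$. We build it by cycle popping, with $\sigma$ independent of $\gamma_v$. This is our coupling.

For a self-avoiding path $\beta$ from $x\in V$ to $s$, write $w(\beta):=\PP(\gamma_x=\beta)$. If $y\in V$ is a neighbour of $x$ outside $\beta$, let $y\beta$ be the extended path. By (\ref{wilson}), applied to the coupling for $x$,
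\begin{equation}\label{defect}
\Delta(y\beta):=w(y\beta)-w(\beta)/d_y\ge0.
\end{equation}
By (\ref{wilson}) with $A=\emptyset$, the parent of $y$ lies in $V$ with probability at most $e(y,V)/d_y$. Summing over all the paths $y\beta$ and using (\ref{anc}), we obtain
\begin{equation}\label{total defect}
\sum_{y\beta}d_y\Delta(y\beta)\le\sum_{y\in V}e(y,V)-\sum_{x\in V}\EE\,e(x,V\setminus\gamma_x)=\mathcal N.
\end{equation}

Call a self-avoiding path $(x_\ell,\dots,x_1,x_0=v)$ in $V$ \textit{open} if $\sigma(x_i)=x_{i-1}$ for $1\le i\le\ell$. An open path with $x_1,\dots,x_\ell\notin\gamma_v$ is a path of $D_v$. So if $|W_v|\le M$ and $D_v\ne W_v$, there is a path of length $1\le\ell\le M$ of one of the following two types:
\begin{enumerate}[(a)]
\item an open path with $x_\ell\in\gamma_v$ and $x_1,\dots,x_{\ell-1}\notin\gamma_v$;
\item a path of $D_v$ which is not open.
\end{enumerate}
We fix $\ell$ and bound the expected number of paths of each type, summed over $v$.

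For type (a), let $\beta:=x_{\ell-1}\cdots x_1\gamma$, where $\gamma$ is the value of $\gamma_v$. The path $\beta$ determines $v$, $\gamma$ and $x_1,\dots,x_{\ell-1}$, and (\ref{defect}) gives $w(\gamma)\prod_{i=1}^{\ell-1}d_{x_i}^{-1}\le w(\beta)$. There are at most $e(x_{\ell-1},\beta\cap V)$ choices for $x_\ell$, and the last arrow has probability at most $1/d$. By (\ref{anc}) the total is at most $\mathcal N/d$.

For type (b), the total is the sum, over $v$ and over the self-avoiding paths $x_\ell\cdots x_1\gamma$ with $\gamma$ going from $v$ to $s$, of
\[
w(x_\ell\cdots x_1\gamma)-w(\gamma)\prod_{i=1}^\ell\frac1{d_{x_i}}=\sum_{i=1}^\ell\Delta(x_i\cdots x_1\gamma)\prod_{j=i+1}^\ell\frac1{d_{x_j}}.
\]
The last product equals $d_{x_i}/d_{x_\ell}$ times the probability that the simple random walk from $x_i$ follows $x_{i+1},\dots,x_\ell$. Its sum over $x_{i+1},\dots,x_\ell$ is thus at most $d_{x_i}/d$. By (\ref{total defect}) the total is at most $\ell\mathcal N/d$. Summing over $\ell\le M$ concludes the proof.
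\end{proof}

\subsection{Counting the large eigenvalues}

Let $P(x,y):=\one_{x\sim y}/d_x$ for $x,y\in V$. This matrix is self-adjoint for $\langle\varphi,\psi\rangle:=\sum_vd_v\varphi(v)\psi(v)$. With the convention $\varphi(s)=0$,
\[
\langle\varphi,(I-P)\varphi\rangle=\sum_{\{x,y\}\in E}(\varphi(x)-\varphi(y))^2.
\]
Let $1>\lambda_1\ge\dots\ge\lambda_n\ge-1$ be the eigenvalues of $P$ and set $r(h):=\#\{i:\lambda_i\ge1-1/h\}$. The next lemma implies that $c/d\le\delta\le C\log(2d)/d$. Such estimates on $\tau(G)$ go back to Alon \cite{Alon} and Kostochka \cite{Kos}.

\begin{lemme}\label{spectral}
We have $r(h)\le4n/d$ for all $h\ge2$, and
\[
\frac n{4K^2d}\le n\delta\le C\frac nd+\int_2^{2d^3}r(h)\frac{dh}h.
\]
\end{lemme}

\begin{proof}
We have $\tr P=0$ and $n/(K^2d)\le\tr P^2\le n/d$, which gives the bound on $r(h)$. By the matrix-tree theorem,
\[
n\delta=-\log\det(I-P)=\sum_i\chi(\lambda_i),\qquad\text{where }\chi(x):=-\log(1-x)-x.
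\]
On $[-1,1)$ we have $x^2/4\le\chi(x)\le x^2+\log^+\frac1{2(1-x)}$. This proves the lower bound and shows that $n\delta\le n/d+\int_2^\infty r(h)\,dh/h$.

It now suffices to check that $r(h)\le Cn\sqrt{d/h}$. Let $s=z_0,z_1,\dots,z_{2n}=s$ be a walk which crosses each edge of a spanning tree twice, and let $\ell\ge1$ be an integer. If $\varphi$ vanishes at $z_0,z_\ell,z_{2\ell},\dots$, then the Cauchy--Schwarz inequality on each block of $\ell$ steps gives
\[
\langle\varphi,\varphi\rangle\le Kd\sum_i\varphi(z_i)^2\le2Kd\ell^2\langle\varphi,(I-P)\varphi\rangle.
\]
These functions form a space of codimension at most $2n/\ell$. Hence $r(h)\le2n/\ell$ whenever $2Kd\ell^2<h$. We take the largest such $\ell$, or use $r(h)\le n$ if there is none.
\end{proof}

\subsection{Returns of the branching random walk}

We now show that each eigenvalue close to $1$ contributes to $\Sigma$ at many scales. Let $(X_v',Z_v')$ be an independent copy of $(X_v,Z_v)$.

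\begin{prop}\label{returns}
There are $L\ge1$ and $m_0$, depending only on $K$, with the following property. If $m\ge m_0$ and $Lm\le d^{1/20}$, then, with $I_m:=[m/L,Lm]$,
\[
\sum_v\EE\big[(X_v\wedge X_v')\one_{Z_v\in I_m,\,Z_v'\in I_m}\big]\ge c\Big(\frac dK\,r(m^{100})-2nm^{-1/10}\Big).
\]
\end{prop}

The proof uses a uniform bound on the total progeny, which we establish at the end of the subsection.

\begin{lemme}\label{progeny}
For $\varepsilon>0$, the function $g(x):=1-\EE e^{-\varepsilon Z_x}$ satisfies
\begin{equation}\label{laplace}
-\log(1-g(x))=\varepsilon+\sum_{y\in V,\,y\sim x}\frac{g(y)}{d_y}\qquad\text{and}\qquad g(x)\le K\sqrt{2\varepsilon}.
\end{equation}
Moreover $\PP(Z_x\ge\ell)\le3K/\sqrt\ell$ for all $\ell>0$.
\end{lemme}

\begin{proof}[Proof of Proposition \ref{returns}]
We work with the spectral embedding of $G$, as in \cite{LOG}. Let $\varphi_1,\dots,\varphi_n$ be an orthonormal basis of eigenfunctions associated with $\lambda_1,\dots,\lambda_n$. Write $r:=r(m^{100})$ and set
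\[
\Phi(v):=d\cdot(\varphi_1(v),\dots,\varphi_r(v))\in\mathbb R^r,\qquad\theta_v:=\|\Phi(v)\|^2,\qquad\Theta:=\sum_{v\in V}\theta_v,
\]
with $\Phi(s)=0$. Since $\sum_vd_v\theta_v=d^2r$, we have $\Theta\ge dr/K$. So we may assume that $\Theta\ge2nm^{-1/10}$, and it is enough to bound the left-hand side from below by $c\Theta$. A term which is $O(nm^{-7/10})$ is then small compared with $\Theta/\sqrt m$ when $m_0$ is large. We call such a term \textit{negligible}.

The bound $r\le4n/d$ gives
\begin{equation}\label{energy}
\sum_{\{x,y\}\in E}\|\Phi(x)-\Phi(y)\|^2=d^2\sum_{i\le r}(1-\lambda_i)\le4nd\,m^{-100}.
\end{equation}
We also introduce the nonnegative kernel
\[
\Gamma(u,v):=\sum_{y\in V,\,y\sim u,\,y\sim v}\frac1{d_y}=d_uP^2(u,v)=d_ud_v\sum_{i=1}^n\lambda_i^2\varphi_i(u)\varphi_i(v).
\]
As $\lambda_i\ge1/2$ for $i\le r$, every $S\subset V$ satisfies
\begin{equation}\label{psd}
\sum_{u,v\in S}\Gamma(u,v)\ge\frac14\Big\|\sum_{u\in S}\frac{d_u}d\Phi(u)\Big\|^2.
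\end{equation}
Taking $S=\{v\}$ and using $\Gamma(v,v)\le d_v/d$, we see that $\theta_v\le4$.

\medskip
\noindent\textit{Step 1: the progeny is of order $m$ with the critical probability.} Take $\varepsilon=1/m$ in Lemma \ref{progeny}. For $m_0$ large, $g\le1/2$ and so $-\log(1-g)\le g+g^2$. Multiplying the identity in (\ref{laplace}) by $\theta_x$ and summing over $x$, we get
\[
\sum_x\theta_xg(x)^2\ge\frac\Theta m-\sum_{y\in V}|\theta_y-(P\theta)_y|.
\]
The last sum is at most $\frac2d\sum_{\{x,y\}\in E}|\theta_x-\theta_y|\le\frac8d\sum_{\{x,y\}\in E}\|\Phi(x)-\Phi(y)\|$. By (\ref{energy}) and the Cauchy--Schwarz inequality, this is at most $Cnm^{-50}\le\Theta/(2m)$. Since $g\le K\sqrt{2/m}$, we deduce that $\sum_x\theta_xg(x)\ge\Theta/(3K\sqrt m)$. On the other hand, the tail bound of Lemma \ref{progeny} yields
\[
g(x)\le\frac1m\EE\Big[Z_x\wedge\frac mL\Big]+\PP(Z_x\in I_m)+\PP(Z_x>Lm)\le\PP(Z_x\in I_m)+\frac{9K}{\sqrt{Lm}}.
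\]
With $L:=(54K^2)^2$ we obtain
\begin{equation}\label{window}
\sum_v\theta_v\PP(Z_v\in I_m)\ge\frac\Theta{6K\sqrt m}.
\end{equation}

\noindent\textit{Step 2: $\Phi$ is almost constant on the tree.} Call an edge $\{x,y\}$ \textit{rough} if $\|\Phi(x)-\Phi(y)\|>m^{-2}$. Call a subtree of $G$ with vertices in $V$ \textit{good} if its size lies in $I_m$, it has no rough edge, and it contains a vertex $o$ with $\theta_o\ge m^{-1/5}$. The following three contributions to (\ref{window}) are negligible.
\begin{itemize}
\item The roots with $\theta_v<m^{-1/5}$ contribute at most $Cnm^{-7/10}$, by Lemma \ref{progeny}.
\item The event that two particles share a site contributes at most $Cn(Lm)^2/d\le Cnm^{-18}$, by (\ref{collision}).
\item The mean number of particles with ancestral line $x_\ell,\dots,x_0=v$ is $\prod_{i=1}^\ell P(x_i,x_{i-1})$. By (\ref{energy}) there are at most $4nd\,m^{-96}$ rough edges. So the mean number of particles of a given generation born through a rough edge, summed over $v$, is at most $8nm^{-96}$. Only $Lm$ generations matter, hence trees with a rough edge contribute at most $Cnm^{-95}$.
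\end{itemize}
By (\ref{omega}) we are left with
\begin{equation}\label{good}
\sum_{t\text{ good}}\omega(t)\sum_{v\in t}d_v\theta_v\ge\frac{c\,\Theta}{\sqrt m}.
\end{equation}

\noindent\textit{Step 3: choosing the root.} Let $t$ be good, with vertex set $W$, and let $o$ be as in the definition. For $m_0$ large, every $u\in W$ satisfies $\|\Phi(u)-\Phi(o)\|\le L/m\le\|\Phi(o)\|/4$, and therefore $\frac9{16}\theta_o\le\theta_u\le\frac{25}{16}\theta_o$. Let $S$ be the set of $v\in W$ such that $\sum_{u\in W}\Gamma(u,v)<|W|\theta_v/25$. By (\ref{psd}),
\[
\frac9{64}|S|^2\theta_o\le\sum_{u,v\in S}\Gamma(u,v)\le\frac1{16}|S||W|\theta_o,
\]
so $|S|\le\frac49|W|$. The weights $d_v\theta_v$ are comparable on $W$. Thus (\ref{good}) remains true, with a smaller $c$, if the inner sum is restricted to $W\setminus S$.

For the branching random walk started at $v$, let $\Lambda_v$ be the sum of $\Gamma(u,v)$ over the positions $u$ of all the particles. Set $y_v:=m\theta_v/(25L)$. Using (\ref{omega}) again, we have shown that
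\begin{equation}\label{compensator}
\sum_{v:\ \theta_v\ge m^{-1/5}/2}\theta_v\,\PP(Z_v\in I_m,\ \Lambda_v\ge y_v)\ge\frac{c\,\Theta}{\sqrt m}.
\end{equation}

\noindent\textit{Step 4: from $\Lambda_v$ to $X_v$.} A particle at $u$ has a Poisson number of children at neighbours of $v$, with mean $\Gamma(u,v)$. Revealing the offspring of one particle at a time, the associated exponential martingale and Fatou's lemma give
\[
\EE\big[\exp\big(-X_v+(1-e^{-1})\Lambda_v\big)\one_{Z_v<\infty}\big]\le1.
\]
Hence $\PP(Z_v<\infty,\ \Lambda_v\ge y_v,\ X_v<y_v/2)\le e^{-y_v/8}$. In (\ref{compensator}) we have $y_v\ge cm^{4/5}$, so these events have a negligible contribution. Writing $p_v:=\PP(Z_v\in I_m,\ X_v\ge y_v/2)$, we get $\sum_v\theta_vp_v\ge c\Theta/\sqrt m$. By the Cauchy--Schwarz inequality, the left-hand side in the proposition is at least
\[
\sum_v\frac{y_v}2p_v^2=\frac m{50L}\sum_v\theta_vp_v^2\ge\frac m{50L\Theta}\Big(\sum_v\theta_vp_v\Big)^2\ge c\,\Theta.\qedhere
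\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{progeny}]
The identity is the branching property. Counting only the first $j$ generations, we see that $g$ is the increasing limit of the functions defined by $g_0=0$ and
\[
g_{j+1}(x)=1-\exp\Big(-\varepsilon-\sum_{y\in V,\,y\sim x}\frac{g_j(y)}{d_y}\Big).
\]
Let $z(x):=\sqrt{2\varepsilon}\,d_x/d$, so that $\varepsilon\le z(x)^2/2$. If $g_j\le z$, then $g_{j+1}\le1-e^{-z-z^2/2}\le z$. So $g\le z\le K\sqrt{2\varepsilon}$. For $\varepsilon=1/\ell$ we have $(1-e^{-1})\PP(Z_x\ge\ell)\le g(x)$, which gives the tail bound.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We have to prove (\ref{aff}). Suppose first that $d\ge d_0$, where $d_0$ is large and depends only on $K$. Take $M:=\lfloor d^{1/20}\rfloor$ and $\widetilde N_v:=N_v\one_{|D_v|\le M}$.

If $D_v$ contains no endpoint of the two edges involved in an exchange, then the exchange does not modify $D_v$. A given vertex belongs to at most $M$ of the trees $D_v$ of size at most $M$, since these are nested. There are at most four endpoints and two spanning trees to consider, so an exchange modifies at most $8M$ of the $\widetilde N_v$. Thus Lemma \ref{test} applies.

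Let $\Sigma':=\sum_v\sum_j\PP(\widetilde X_v>j)^2$, which is the sum over $v$ of the expected minimum of two independent copies of $\widetilde X_v$. The first particle has a child with probability at least $1-e^{-1/K}$. Keeping only $j=0$ and using Lemma \ref{progeny}, we get
\[
\Sigma'\ge n\big(1-e^{-1/K}-3KM^{-1/2}\big)^2\ge cn.
\]
Now let $m$ range over the powers of $2$ in $[m_0,M/L]$. Each integer belongs to at most $C$ of the intervals $I_m$, and $\sum_mm^{-1/10}\le C$. So Proposition \ref{returns} gives
\[
\Sigma'\ge c\,d\sum_mr(m^{100})-Cn.
\]
The function $r$ is nonincreasing and $(M/L)^{100}\ge2d^3$, so Lemma \ref{spectral} gives $n\delta\le Cn/d+C\sum_mr(m^{100})$. A suitable convex combination of the two lower bounds on $\Sigma'$ therefore yields $\Sigma'\ge c\,dn\delta$.

Since $\delta\le C\log(2d)/d$, the error term in Proposition \ref{compare} is at most $Cnd^{-1/3}$, whereas $dn\delta\ge cn$. Hence $\Sigma\ge c\,dn\delta$ if $d_0$ is large enough. Lemma \ref{test} with $\alpha=1/2$ gives $2\log\mathcal A\le-k(c\delta-Cd^{-9/5})$. This implies (\ref{aff}) for $d_0$ large, again because $\delta\ge c/d$.

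\medskip
Suppose now that $d<d_0$, so that $\delta\le C$. Take $M=1$ and $\widetilde N_v:=N_v\wedge1$. This is the indicator that $v$ has degree at least two in $T$, so an exchange modifies at most four of these variables. By Kirchhoff's formula an edge $\{x,y\}$ belongs to $T$ with probability equal to the effective resistance between $x$ and $y$, which is at least $1/(Kd)$. So $T$ has on average at least $n/(2K)$ edges inside $V$. A vertex has at most $Kd$ children, hence $\sum_v\PP(\widetilde N_v>0)\ge n/(2K^2d_0)$ and $\Sigma\ge cn$. Lemma \ref{test} gives $2\log\mathcal A\le-k(c\alpha-C\alpha^2)$. Choosing $\alpha$ small proves (\ref{aff}) in this case too. \qed

\section{Convergence in the critical window}\label{sec window}

In this section $G$ is simple and $d$-regular, and we prove Theorem \ref{profile}. Write $e(S)$ for the number of edges inside $S$, so that $e(V)=(n-1)d/2$. Let $P_S$ be the restriction of $P$ to $S\subset V$. We have
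\begin{equation}\label{two loops}
-\log\det(I-P_S)=\sum_{t\ge1}\frac{\tr P_S^t}t\ge\frac{e(S)}{d^2}.
\end{equation}
For $S=V$ this is the bound $\delta\ge(1-1/n)/(2d)$ of the introduction, and the hypothesis of Theorem \ref{profile} reads $n\delta-e(V)/d^2=o(n/d)$.

Let $1=\mu_1>\mu_2\ge\dots\ge\mu_{n+1}$ be the eigenvalues of the transition matrix of the simple random walk on $V\cup\{s\}$. The matrix-tree theorem gives $(n+1)\tau(G)=d^n\prod_{i\ge2}(1-\mu_i)$. Since $\sum_{i\ge2}\mu_i=-1$,
\begin{equation}\label{kirchhoff}
n\delta=\log(n+1)-1+\sum_{i\ge2}\chi(\mu_i),\qquad\text{and moreover}\qquad\sum_{i\ge2}\mu_i^2=\frac{n+1}d-1.
\end{equation}
As $\chi\ge0$, the hypothesis forces $d=o(n)$.

We will compare $\pi$ with a product law on a set much larger than $A$, and then come back to $A$ with Han's inequality. For $B\subset V$ and $a\in B$, let $C_a:=\#\{x\in V\setminus B:\sigma(x)=a\}$. This variable is binomial with parameters $e(a,V\setminus B)$ and $1/d$. Define a law $\rho_a^B$ on $\{0,\dots,d-1\}$ by
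\[
\rho_a^B(d-1-j):=\frac{\PP(C_a\le j)}{d-\EE C_a}.
\]

\begin{lemme}\label{product}
For all $B\subset V$ and $\eta\in\{0,\dots,d-1\}^B$,
\[
\PP(\pi_B=\eta)\le\exp\Big(n\delta-\frac{e(V)}{d^2}+\frac{e(B)}{d^2}\Big)\prod_{a\in B}\rho_a^B(\eta(a)).
\]
\end{lemme}

We first explain how this lemma gives the theorem.

\begin{proof}[Proof of Theorem \ref{profile}]
Fix $0<\varepsilon<1$. Let $B$ be a uniform subset of $V$ of size $b:=\lceil\varepsilon n\rceil$. We have $k\le b$ eventually, and a uniform subset $A$ of $B$ of size $k$ is uniform in $V$. Since $\EE\,e(B)\le(b/n)^2e(V)$, Lemma \ref{product} and (\ref{han}), applied for each fixed $B$, show that
\[
\EE\Big[\KL\Big(\pi_A\,\Big\|\,\bigotimes_{a\in A}\rho_a^B\Big)\Big]\le\frac kb\Big(o\Big(\frac nd\Big)+\frac{b^2}{2nd}\Big)=\frac{\lambda\varepsilon}2+o(1),
\]
where the expectation is over $A$ and $B$.

The sum $\sum_j|\PP(C_a\le j)-f_j|$ is the Wasserstein distance between $C_a$ and a Poisson variable of mean $1$. Passing through a binomial variable with parameters $d$ and $1/d$, we see that it is at most $1-e(a,V\setminus B)/d+1/d$. This has mean $\varepsilon+o(1)$ when $a$ is uniform in $B$. The normalizing constants of $\rho_a^B$ and $\rho$ are at least $d-1$, so the total variation distance between these two laws has mean at most $(\varepsilon+o(1))/(d-1)$. By Pinsker's inequality, the averaged distance between $\pi_A$ and $\rho^{\otimes k}$ is at most $\sqrt{\lambda\varepsilon}/2+\lambda\varepsilon+o(1)$. Letting $\varepsilon\to0$ proves the first claim.

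It remains to compare $\rho^{\otimes k}$ with the uniform law. Let $J_1,\dots,J_k$ be independent and uniform on $\{0,\dots,d-1\}$, and let $z:=\sum_{j<d}f_j=d-1+o(1)$. The distance between the two laws is
\[
\EE\bigg[\Big(1-\Big(\frac dz\Big)^k\prod_{i=1}^kf_{J_i}\Big)_+\bigg].
\]
We have $(d/z)^k\to e^\lambda$. For fixed $j_0$, the numbers of indices $i$ with $J_i=0,\dots,J_i=j_0$ converge jointly in distribution to $\xi_0,\dots,\xi_{j_0}$. The remaining factors satisfy
\[
\EE\sum_{i=1}^k|\log f_{J_i}|\one_{J_i>j_0}\le\frac kd\sum_{j>j_0}|\log f_j|,
\]
which is small when $j_0$ is large. So $\prod_if_{J_i}$ converges in distribution to $\prod_jf_j^{\xi_j}$, and the second claim follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{product}]
There are $d^{n-|B|}\det(I-P_{V\setminus B})$ $B$-forests, and $\tau(G)=d^ne^{-n\delta}$. Let $F$ be a uniform $B$-forest, built by cycle popping. Proposition \ref{bij} and (\ref{two loops}) give
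\[
\PP(\pi_B=\eta)\le d^{-|B|}\exp\Big(n\delta-\frac{e(V\setminus B)}{d^2}\Big)\PP(F\text{ accepts }\eta).
\]
By (\ref{wilson}), each $a\in B$ has at least $C_a$ children in $F$. If $F$ accepts $\eta$, taking $S=\{a\}$ in the definition shows that $C_a\le d-1-\eta(a)$. The $C_a$ are the occupation numbers of bins receiving independent balls, so they are negatively associated \cite{DR}. In particular
\[
\PP(F\text{ accepts }\eta)\le\prod_{a\in B}\PP(C_a\le d-1-\eta(a))=\prod_{a\in B}(d-\EE C_a)\,\rho_a^B(\eta(a)).
\]
We conclude with $d-\EE C_a\le d\exp(-e(a,V\setminus B)/d^2)$ and $e(V\setminus B)+\sum_{a\in B}e(a,V\setminus B)=e(V)-e(B)$.
\end{proof}

\section{Expanders and hypercubes}\label{sec examples}

\begin{proof}[Proof of Corollary \ref{cor}]
Item (i) follows from Theorem \ref{main} and the bounds $c/d\le\delta\le C\log(2d)/d$ given by Lemma \ref{spectral}. For (ii), suppose that $\mu_2\le1-\varepsilon$. On $[-1,1-\varepsilon]$ the function $\chi(x)$ is comparable to $x^2$, with constants depending only on $\varepsilon$. By (\ref{kirchhoff}), $n\delta$ is then of order $\log n+n/d$.
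\end{proof}

We end by checking the two examples given after Theorem \ref{profile}. We have $\chi(x)\le x^2/2$ for $x\le0$ and $\chi(x)\le x^2/2+x^3/(1-x)$ for $0<x<1$. So (\ref{two loops}) and (\ref{kirchhoff}) give
\[
\frac{n-1}{2d}\le n\delta\le\frac{n+1}{2d}+\log(n+1)+\sum_{i\ge2,\ \mu_i>0}\frac{\mu_i^3}{1-\mu_i}.
\]
In both examples $\log(n+1)=o(n/d)$. If $\mu_2\to0$, the last sum is $o(n/d)$ by (\ref{kirchhoff}). For the hypercube of dimension $d$, a uniformly chosen eigenvalue is distributed as the mean of $d$ independent uniform signs, and $1-\mu_2=2/d$. The eigenvalues in $(0,1/2]$ thus contribute $O(nd^{-3/2})$ to the last sum, and by Hoeffding's inequality the others contribute $O(nde^{-d/8})$. In both cases $d\delta\to1/2$.

\end{document}
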